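\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CO}{\mathcal{CO}^0}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Lagrangian flag varieties from a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Smith's presentation of the Floer cohomology algebra of a Lagrangian flag variety in a product of Grassmannians.  The only curve counted is the line through two points of projective space.  Witten's relation in the quantum cohomology of a Grassmannian, previously the main input, becomes a consequence.
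\end{abstract}

\maketitle


\section{Introduction}

The orthogonal decompositions of $\C^n$ into subspaces of prescribed dimensions form a flag variety, which sits as a monotone Lagrangian in a product of Grassmannians.  Its Floer cohomology algebra was determined by Smith in the leading theorem of \cite{Sm}, starting from the known quantum cohomology of the factors.  This note shows that the latter need not be known in advance.  When all of the flag varieties are considered together, they force the Grassmannians of $\C^n$ to share a single quantum correction, and this can be read off from $\CP^{n-1}$.


\subsection{Setup}
\label{sscSetup}

Fix an integer $n \geq 2$ and a field $\K$ of any characteristic, and put $\Lambda = \K[T^{\pm 1}]$ with $T$ in degree $2n$.  Cohomology has coefficients in $\K$ unless stated otherwise.  We write $\smile$ for the cup product, and $*$ for the quantum and Floer products.

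For $0<k<n$ the Grassmannian $G_k = \Gr(k,n)$ is the quotient by $\U(k)$ of the space of $k \times n$ matrices with orthonormal rows.  We give it the K\"ahler form whose pullback to this space is the restriction of the standard form $\im \Tr (v^\dag v')$ on $\C^{kn}$.  It carries the tautological bundle $E$, the quotient bundle $F = \underline{\C}^n/E$, and the class
\[
b_k = k\,c_1(E) \in H^2(G_k; \Z/2).
\]
Given positive integers $k_1, \dots, k_r$ with sum $n$, where $r \geq 2$, let
\[
X = G_{k_1} \times \dots \times G_{k_r}
\quad \text{and} \quad
L = \{(V_1, \dots, V_r) \in X : V_i \perp V_j \text{ for } i \neq j\}.
\]
Let $\pr_j$ be the projection to the $j$th factor, and set
\[
E_j = \pr_j^*E, \qquad F_j = \pr_j^*F, \qquad b = \sum_j \pr_j^* b_{k_j}.
\]
Splitting the rows of an $n \times n$ matrix into blocks of sizes $k_1, \dots, k_r$ exhibits $X$ as the symplectic reduction of $\C^{n^2}$ by $K = \U(k_1) \times \dots \times \U(k_r)$, and $L$ as the quotient of $\U(n)$ by $K$.  These are therefore the manifolds of \cite[Section 3.4]{Sm}, and $b$ is the background class chosen there.


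\subsection{Main results}

We check in Lemma \ref{lemBrane} that $L$ is a monotone Lagrangian with exactly one relative spin structure of background class $b$, which must then be the structure used in \cite{Sm}.  Let $L^\flat$ denote $L$ with this structure and the trivial flat line bundle.  We reprove \cite[Theorem 1]{Sm} in full:

\begin{mthm}[Theorem \ref{thmFlag}]
\label{mthmFlag}
There is an isomorphism of graded $\Lambda$-algebras
\[
HF^*(L^\flat, L^\flat; \Lambda) \cong
\Lambda[c_{j,i} : 1 \leq j \leq r,\ 1 \leq i \leq k_j] \bigg/ \prod_{j=1}^r (1+c_{j,1}+\dots+c_{j,k_j}) = 1+T,
\]
where $c_{j,i}$ has degree $2i$ and the relation is imposed in each degree.
\end{mthm}

The idea is as follows.  For degree reasons, the quantum cohomology of $G_k$ with background class $b_k$ has a relation $c(E) * c(F) = 1+\nu_kT$, for some unknown scalar $\nu_k$.  The closed--open map carries the relation on the $j$th factor of $X$ to a relation in $HF^*$ whose left-hand side does not depend on $j$.  Hence $\nu_{k_1} = \dots = \nu_{k_r}$.  For the tuple $(k, 1, \dots, 1)$ this says that $\nu_k = \nu_1$, and $\nu_1 = 1$ because two points of $\CP^{n-1}$ span a line.  In particular we recover

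\begin{mthm}[Proposition \ref{propNu}]
\label{mthmWitten}
In the quantum cohomology of $\Gr(k,n)$ with zero background class, $c(E) * c(F) = 1+(-1)^kT$.
\end{mthm}

This relation is due to Witten \cite[Section 3.2]{Wi} and Siebert--Tian \cite{ST}, who use the same degree argument and then find the scalar by studying lines in the Grassmannian.  A different passage from projective spaces to Grassmannians is provided by the abelian/non-abelian correspondence \cite{BCK}.

Applying the closed--open map to $c(E)*c(F)$ is Smith's idea.  He takes Theorem \ref{mthmWitten} as given, and remarks at the end of \cite[Section 3.4]{Sm} that the relations coming from different factors are compatible only for suitable background classes.  The new step here is to reverse that remark, using compatibility to compute the relations.  We also verify monotonicity and the relative spin condition directly on $L$.  This removes the need for the general results on symplectic reductions in \cite[Sections 3.2--3.3]{Sm}, with their five lemma and transgression arguments.  The other examples in \cite{Sm} are not discussed.

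Section \ref{secPrerequisites} states the standard facts that we quote, all of which also underlie the original argument.  The proof occupies Section \ref{secComparing}.


\section{Floer theory prerequisites}
\label{secPrerequisites}


\subsection{Relative spin structures}
\label{sscRelSpin}

An orientable Lagrangian $L \subset X$ has a relative spin structure with background class $b \in H^2(X; \Z/2)$ if and only if $b|_L = w_2(L)$.  Two such structures differ by an element of the kernel of $H^2(X, L; \Z/2) \to H^2(X; \Z/2)$; see \cite[Section 8.1]{FOOO}.  This kernel is a quotient of $H^1(L; \Z/2)$, so on a simply connected Lagrangian the background class determines the structure.


\subsection{Quantum cohomology}
\label{sscQH}

Let $M$ be a closed monotone symplectic manifold of minimal Chern number $n$, and let $b \in H^2(M; \Z/2)$.  The graded-commutative algebra $QH^*(M, b; \Lambda)$ is $H^*(M) \otimes \Lambda$, with the product that counts holomorphic spheres of class $\beta$ with weight $(-1)^{\ip{b}{\beta}}T^{c_1(\beta)/n}$.  We need three facts, for which see \cite[Section 11.1]{MS}.  They are usually stated for $b=0$, and the general case follows on inserting the signs.

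\begin{enumerate}[label=(Q\arabic*)]
\item\label{Qdeform} For $a, a' \in H^*(M)$, the difference $a * a' - a \smile a'$ lies in $T \cdot H^*(M)[T]$.
\item\label{Qproduct} Pullback from a factor
\[
QH^*(M_1, b'; \Lambda) \to QH^*(M_1 \times M_2, \pr_1^*b' + \pr_2^*b''; \Lambda)
\]
is a unital $\Lambda$-algebra homomorphism.  This is part of the quantum K\"unneth formula.
\item\label{Qline} On $\CP^{n-1}$ the hyperplane class $H$ and the point class $H^{n-1}$ satisfy
\[
H * H^{n-1} = (-1)^{\ip{b}{[\mathrm{line}]}}\,T,
\]
since there is one line through two points and it meets a generic hyperplane once.
\end{enumerate}


\subsection{The pearl model}
\label{sscPearl}

Let $L$ be a closed, connected, orientable, monotone Lagrangian of minimal Maslov number $2n$ in a closed symplectic manifold $X$.  A relative spin structure with background class $b$, together with the trivial line bundle, gives a brane $L^\flat$.  Its Floer cohomology $HF^* = HF^*(L^\flat, L^\flat; \Lambda)$ is a graded associative unital $\Lambda$-algebra, and the closed--open map
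\[
\CO : QH^*(X, b; \Lambda) \to HF^*
\]
is a homomorphism of such algebras.  In Biran and Cornea's pearl model, the Floer complex is the free $\Lambda$-module on the critical points of a Morse function on $L$.  The product and $\CO$ are given by their Morse-theoretic counterparts plus terms carrying positive powers of $T$.  See \cite{BCQS, BCRU} for the construction, and \cite[Appendix A]{BCEG} and \cite[Chapter 8]{FOOO} for orientations.  Our conventions are those of \cite{Sm}.

Suppose that the Morse function has only critical points of even index.  The complex then lies in even degrees, so its differential vanishes and $HF^* = H^*(L) \otimes \Lambda$ as a graded $\Lambda$-module.  In particular $HF^* \neq 0$.  Writing $A = H^*(L)[T] \subset HF^*$, we have
\begin{equation}
\label{eqClassical}
x * y - x \smile y \in TA
\quad \text{and} \quad
\CO(a) - a|_L \in TA
\end{equation}
for all $x, y \in H^*(L)$ and $a \in H^*(X)$.  Since $TA$ vanishes below degree $2n$, \emph{in degrees less than $2n$ the Floer product is the cup product and $\CO$ is restriction.}


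\section{Comparing Grassmannians}
\label{secComparing}

We now return to the pairs $(X, L)$ of Section \ref{sscSetup}.  The integer $n$ stays fixed, but the tuple $(k_1, \dots, k_r)$ will be allowed to vary.


\subsection{Flag varieties}

We use two classical facts about the flag variety $L$.  First, it has a Morse function with only even indices, namely a generic height function on an adjoint orbit of $\U(n)$ \cite{Bott}.  In particular it is simply connected, and hence orientable.  Second, writing $e_j$ for the total Chern class $c(E_j)|_L$, the algebra $H^*(L)$ is the polynomial algebra on the classes $c_i(E_j)|_L$, for $1 \leq i \leq k_j$, modulo the relations
\begin{equation}
\label{eqBorel}
e_1 \smile \dots \smile e_r = 1.
\end{equation}
This is Borel's presentation \cite{Borel}.

\begin{lem}
\label{lemBrane}
$L$ is a monotone Lagrangian of minimal Maslov number $2n$, and it has exactly one relative spin structure with background class $b$.
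\end{lem}
\begin{proof}
Tangent vectors to $\U(n) \subset \C^{n^2}$ at $w$ have the form $\xi w$ with $\xi$ skew-Hermitian, and for two such vectors $\Tr((\xi w)^\dag \eta w) = \Tr(\xi^\dag \eta)$ is real.  So $L$ is isotropic.  Its dimension is $n^2 - \sum_j k_j^2 = \dim_\C X$, so it is Lagrangian.

As $L$ is simply connected, $\pi_2(X,L)$ is generated by one line from each factor of $X$.  A line in $G_k$ is obtained by fixing $k-1$ orthonormal rows and letting the last row range over the unit sphere of a complex $2$-plane orthogonal to them.  It is a copy of $S^3/S^1$, of area $\pi$.  On it $E$ and $F$ have degrees $-1$ and $1$, so $TG_k = \Hom(E,F)$ has degree $(n-k)+k = n$.  Every generator therefore has area $\pi$ and Maslov index $2n$.

Finally, $TL$ is the real bundle underlying $\bigoplus_{i<j} \Hom(E_i, E_j)|_L$, and $\sum_j c_1(E_j)|_L = 0$ because $\bigoplus_j E_j|_L$ is trivial.  On $L$ we thus have, modulo $2$,
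\[
w_2(L) = \sum_{i<j} \big(k_i c_1(E_j) + k_j c_1(E_i)\big) = \sum_j (n-k_j)\,c_1(E_j) = b|_L.
\]
The last claim now follows from Section \ref{sscRelSpin}.
\end{proof}

Everything in Section \ref{sscPearl} therefore applies to $L^\flat$.


\subsection{The quantum correction}

Classically $c(E) \smile c(F) = 1$ on $G_k$, and every term of $c(E) * c(F)$ has degree at most $2n$.  By \ref{Qdeform} there is thus a scalar $\nu_k \in \K$ such that
\begin{equation}
\label{eqNu}
c(E) * c(F) = 1+\nu_k T \quad \text{in } QH^*(G_k, b_k; \Lambda).
\end{equation}
Note that $\nu_k$ is defined by $G_k$ alone, without reference to any Lagrangian.

\begin{lem}
\label{lemRelation}
The homogeneous components of $e_1, \dots, e_r$ commute in $HF^*$, and for every $j$ we have
\[
e_1 * \dots * e_r = 1+\nu_{k_j}T.
\]
\end{lem}
\begin{proof}
The bundles $E_j$ and $F_j$ have rank less than $n$, so \eqref{eqClassical} gives
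\[
\CO(c(E_j)) = e_j \quad \text{and} \quad \CO(c(F_j)) = c(F_j)|_L.
\]
The algebra $QH^*(X, b; \Lambda)$ lies in even degrees and so is commutative, which proves the first claim.

Over $L$ we have $F_j \cong \bigoplus_{l \neq j} E_l$, so $c(F_j)|_L$ is the cup product of the $e_l$ with $l \neq j$.  Every monomial in the expansion of this product has degree at most $2(n-k_j) < 2n$.  By \eqref{eqClassical} it is therefore also the Floer product of these $e_l$.  Now take \eqref{eqNu} with $k = k_j$ and apply $\CO \circ \pr_j^*$, which is a unital $\Lambda$-algebra homomorphism by \ref{Qproduct}.
\end{proof}

\begin{prop}
\label{propNu}
We have $\nu_k = 1$ for all $0<k<n$.  Equivalently, $c(E) * c(F) = 1+(-1)^kT$ in $QH^*(G_k, 0; \Lambda)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lemRelation} to the tuple $(k, 1, \dots, 1)$, first with $j=1$ and then with $j=2$.  This gives $1+\nu_kT = 1+\nu_1T$ in a non-zero $\Lambda$-algebra, so $\nu_k = \nu_1$.

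On $G_1 = \CP^{n-1}$ the top Chern classes of $E$ and $F$ are $-H$ and $H^{n-1}$, and $b_1$ is non-zero on a line.  Hence \ref{Qline} gives $\nu_1T = -H * H^{n-1} = T$.

For the second formulation, the spheres contributing to the coefficient of $T$ are in the class of a line, on which $b_k$ takes the value $k$ modulo $2$.
\end{proof}


\subsection{The Floer algebra}

It remains to see that we have found all of the generators and relations.  For this we use the induction on degree by which Siebert and Tian \cite{ST} obtain presentations of quantum cohomology.

\begin{thm}
\label{thmFlag}
The assignment $c_{j,i} \mapsto c_i(E_j)|_L$ defines an isomorphism of graded $\Lambda$-algebras
\[
\Lambda[c_{j,i}] \bigg/ \bigg( \prod_{j=1}^r (1+c_{j,1}+\dots+c_{j,k_j}) = 1+T \bigg) \longrightarrow HF^*(L^\flat, L^\flat; \Lambda).
\]
\end{thm}
\begin{proof}
Let $R$ be the algebra on the left with $\K[T]$ in place of $\Lambda$.  By \eqref{eqClassical}, $A = H^*(L)[T]$ is a subalgebra of $HF^*$, and $A/TA$ is $H^*(L)$ with its cup product.  By Lemma \ref{lemRelation} and Proposition \ref{propNu}, the assignment defines a homomorphism of graded $\K[T]$-algebras $\psi : R \to A$.  The induced map $R/TR \to A/TA$ is an isomorphism, by Borel's presentation \eqref{eqBorel}.

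Both $R$ and $A$ vanish in negative degrees, so we may assume inductively that $\psi$ is bijective in degrees less than $d$.  Any $y \in A$ of degree $d$ can be written as $\psi(x) + Ty'$ with $y'$ of degree $d-2n$, so it lies in the image of $\psi$.  If $x \in R$ has degree $d$ and $\psi(x) = 0$, then $x = Tx'$ with $x'$ of degree $d-2n$.  Multiplication by $T$ is injective on $A$, so $\psi(x') = 0$, whence $x' = 0$ and $x = 0$.  Thus $\psi$ is an isomorphism, and inverting $T$ gives the theorem.
\end{proof}

\begin{rmk}
Replacing $b_k$ by $(k+1)c_1(E)$ for every $k$ leaves $b|_L$ unchanged and makes $\nu_1 = -1$.  The same proof then gives the presentation with $1-T$ in place of $1+T$.  This is the answer recorded in \cite[Section 3.4]{Sm} for the other relative spin structure on $L$.
\end{rmk}


\end{document}
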